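\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\hcap}{\operatorname{hcap}}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A Short Proof of the Full Scaling Limit\\ of Critical Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Camia and Newman that the cluster boundaries of critical site percolation on the triangular lattice converge, in any Jordan domain and in the plane, to a conformally invariant process of loops built from $SLE_6$. The proof starts from Cardy's formula in smooth domains and includes the convergence of the exploration path. It rests on two elementary lemmas: one counts long paths, and the other says that the unexplored region cannot keep a bottleneck while the exploration moves on. No six-arm estimate and no regularity theory for random Loewner curves is needed.
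\end{abstract}

\section{Introduction and Motivation}

A planar lattice model at its critical point has no preferred length scale. Physics predicts that, as the mesh goes to zero, it converges to a conformally invariant object. For percolation this prediction took a quantitative form in Cardy's formula for crossing probabilities~\cite{Ca}, which Smirnov~\cite{Sm1} proved for site percolation on the triangular lattice. Schramm~\cite{Sc} turned it into a statement about curves, with $SLE_6$ as the limit of a single interface.

The limit of all the interfaces together was obtained by Camia and Newman~\cite{CN}. They built their Continuum Nonsimple Loop process, now called $CLE_6$~\cite{Sh}, by running $SLE_6$ repeatedly in the domains left by earlier paths. Their proof has two halves. The first shows that the exploration path converges to $SLE_6$, and requires a long study of close encounters between the path and a rough boundary. The second shows that the domains cut out by the path converge and that the iteration finds every large loop. It relies on the six-arm estimate.

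The first half is now usually proved by a martingale argument~\cite{Sm2,We}. This is combined with Cardy's formula in rough domains~\cite{BCL,KhS} and with the regularity theory of Kemppainen and Smirnov~\cite{KS}, which carries most of the technical weight. We know of no comparable shortening of the second half. Recent loop limits for other models go through branching $SLE$ and six-arm estimates~\cite{OA}, or through the near-critical quad-crossing limit~\cite{Ya}.

Here we prove both halves, using none of these results. Three observations make this short.
\begin{itemize}
\item If the exploration removes one lattice triangle at a time, then the unexplored region and all the pieces cut from it are simple polygons, and the Markov property is exact.
\item A bottleneck of the unexplored region disappears before the path has moved far (Lemma~\ref{neck}). The proof uses the one-arm bound at boundedly many stopping times. This one lemma upgrades convergence of hulls to convergence of curves, and also gives uniform convergence of the pieces cut off. It treats the initial boundary and the past of the path in the same way.
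\item A vertex lies in only six triangles, so Menger's theorem bounds the number of long exploration paths, over all generations at once (Lemma~\ref{count}). This gives tightness, and shows that the iteration terminates.
\end{itemize}

Several ingredients are borrowed. The loop construction and its step-by-step coupling with the lattice come from~\cite{CN}. Removing triangles is the peeling familiar from random triangulations~\cite{An}. The stopping argument of Lemma~\ref{neck} is related to the unforced crossings of~\cite{KS} and to the simpler case of the close-encounter lemma of~\cite{CN}. Tightness by counting crossings goes back to~\cite{AB}. The martingale computation follows~\cite{Sm2,We}, and the lowest-crossing argument of Lemma~\ref{cardy} is of the kind used in~\cite{SS}. We do not revisit the almost sure properties of the loops (triple points, nesting, chaining) that are deduced in~\cite{CN} once the limit is known.

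Section~\ref{defs} fixes notation. Sections~\ref{cont} and~\ref{latt} describe the continuum and lattice constructions. The results are stated in Section~\ref{main} and proved in Section~\ref{proofs}, except for the convergence of one path, which is proved in Appendix~\ref{appA}. Appendix~\ref{appB} lists the classical facts about conformal maps that we use, labelled (B1)--(B5).

\section{Preliminary Definitions}\label{defs}

We write $\DD$ for the unit disc, $\HH$ for the upper half-plane, and $B(x,r)$ for an open ball.

\subsection{The Space of Curves}

Curves are taken modulo increasing reparametrization, with the distance $\mathrm d(\gamma,\gamma')=\inf\sup_t|\gamma(t)-\gamma'(t)|$, the infimum being over parametrizations. Loops are oriented and unrooted. Closed collections of loops carry the induced Hausdorff distance, and form a complete separable metric space. In the whole plane the Euclidean distance is replaced by the spherical one.

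\subsection{Domains}\label{doms}

A {\bf domain} is the image $V=f(\DD)$ of a conformal map that extends continuously to $\overline\DD$. It need not be a Jordan domain, so marked boundary points are specified by their preimages. Reading an object through $f^{-1}$ is called using {\bf disc coordinates}.

We write $V^n\to V$ if the maps can be chosen so that $f_n\to f$ uniformly on $\overline\DD$. Marks converge if their preimages do. For Jordan domains, $V^n\to V$ holds whenever $\mathrm d(\partial V^n,\partial V)\to0$, by (B3).

Suppose that Jordan domains $U^n$ converge. Equicontinuity of the $f_n$, together with (B2), gives the following, uniformly in $n$.
\begin{itemize}
\item[(D1)] A connected subset of $\overline{U^n}$ has small diameter if and only if it has small diameter in disc coordinates.
\item[(D2)] For each $\eps>0$, only boundedly many disjoint arcs of $\partial U^n$ have diameter at least $\eps$.
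\item[(D3)] A crosscut of small diameter has a side of small diameter.
\end{itemize}
Here the {\bf sides} of a crosscut are the two components into which it splits the domain.

\subsection{Chordal $SLE_6$}

Let $B$ be a standard Brownian motion and solve $\partial_tg_t(z)=2/(g_t(z)-\sqrt6B_t)$ with $g_0(z)=z$. Almost surely there is a unique continuous curve $\beta$ such that $g_t$ is defined on the unbounded component of $\HH\setminus\beta[0,t]$, and $\beta(t)\to\infty$~\cite{RS,La}. Chordal $SLE_6$ in a domain from $a$ to $b$ is the image of $\beta$ under a conformal map that sends $0,\infty$ to $a,b$. The counterclockwise boundary arc from $a$ to $b$ is the {\bf right arc}, and the other one is the {\bf left arc}.

\section{Construction of the Continuum Nonsimple Loops}\label{cont}

We recall the construction of~\cite{CN}, recording boundary orientations as colors. Each domain is either {\bf monochromatic} (blue or yellow) or {\bf mixed}. We start from a blue Jordan domain $D$.

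\subsection{One Step}

To {\bf use} a domain $V$ is to run in it a new $SLE_6$ path $\gamma$ between two marks $a$ and $b$. The components of $V\setminus\gamma$ are the {\bf daughters} of $V$; they are domains by (B5). A daughter is on the left if the loop formed by $\gamma$ and the left arc winds around it, and on the right otherwise. Left daughters are yellow and right daughters are blue, with one exception.

Suppose that $V$ is blue. Call a maximal open interval of the left arc that $\gamma$ does not visit a {\bf gap}. The daughter bordering a gap is mixed. Its {\bf excursion} is the part of $\gamma$ between the visits to the two ends of the gap; these visits are unique by Lemma~\ref{double}. Its marks $a$ and $b$ are the end and the beginning of the excursion, in that order. If $V$ is yellow, the same applies to the right arc. The mixed daughters are the domains of type~1 in~\cite{CN}.

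When a mixed domain is used, its excursion followed by its path forms a loop. The {\bf size} of a domain is its diameter or, if it is mixed, the larger of its diameter and that of its excursion.

\subsection{The Full Construction}

The marks of a monochromatic domain $V$ are chosen by a measurable rule. We ask that the rule be {\bf well spread}: for each $\eps>0$ there is $\theta>0$ such that $|a-b|\ge\theta$ whenever $\diam V\ge\eps$. Domains are used one at a time, in an order determined by the past. We ask that the order be {\bf admissible}: the domain chosen has at least half the largest diameter available. The rule and the order of~\cite{CN}, which maximize horizontal or vertical extent, have these properties.

Let $L_D$ consist of all the loops produced, together with a trivial loop at each point of $\overline D$. Its law is denoted by $P_D$.

\section{Lattices and Paths}\label{latt}

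The vertices of the triangular lattice of mesh $\delta$ are colored blue or yellow by independent fair coins. In each triangle that has both colors, join the center to the midpoints of the two bichromatic edges, keeping blue on the right. These segments form the cluster boundaries, which are loops of the hexagonal lattice.

A {\bf polygon} is the interior of a simple lattice cycle. (A Jordan set in the sense of~\cite{CN} is the set of interior vertices of a polygon.) For a polygon $D^\delta$, let $L^\delta_D$ be the collection of cluster boundaries obtained when the vertices of $\partial D^\delta$ are made blue.

We use three known facts about percolation.
\begin{itemize}
\item[(P1)] There are $C,\alpha>0$ such that, for $\delta\le r<R$, a monochromatic path joins $B(x,r)$ to the complement of $B(x,R)$ with probability at most $C(r/R)^\alpha$. By the BK inequality, it follows that the maximal number of disjoint monochromatic paths of diameter at least $\eta$ in a bounded region is bounded in probability as $\delta\to0$. See~\cite{BR}.
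\item[(P2)] There are $C,\alpha'>0$ such that a half-annulus with radii $r<R$, based on a lattice line, is crossed by three disjoint monochromatic paths, not all of one color, with probability at most $C(r/R)^{1+\alpha'}$ for small $\delta$~\cite[Appendix~A]{LSW}. This is used only in Lemma~\ref{double}.
\item[(P3)] (Smirnov~\cite{Sm1}; see also~\cite[Ch.~7]{BR}.) Let $Q$ be a Jordan domain with analytic boundary. Take two boundary arcs that correspond to $[0,X]$ and $[Y,\infty]$ under a conformal map from $\HH$. There are marked polygons $Q^\delta\to Q$ in which the probability of a blue crossing between these arcs tends to $F(X/Y)$, where
\[
F(\lambda)=\frac{\Gamma(2/3)}{\Gamma(1/3)^2}\int_0^\lambda\big(t(1-t)\big)^{-2/3}\,dt .
\]
\end{itemize}

\subsection{The Percolation Exploration Process and Path}

Let $U$ be a polygon with two marked boundary edges $a$ and $b$. Color the vertices of its left arc yellow and those of its right arc blue. Put $U_0=U$, and call $a$ the {\bf tip}.

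At step $k+1$ the path $\gamma$ crosses the triangle of $U_k$ that rests on the tip. Let $v$ be the third vertex of this triangle.
\begin{itemize}
\item If $v$ is interior to $U_k$, its color is revealed and we say that $v$ is {\bf discovered}. Removing the triangle from $U_k$ leaves a polygon $U_{k+1}$.
\item If $v\in\partial U_k$, removing the triangle leaves two polygons, either of which may be empty. The one with $b$ on its boundary is $U_{k+1}$. The other, cut off by the monochromatic edge of the triangle, is a {\bf daughter}.
\end{itemize}
In both cases the new tip is the other bichromatic edge of the triangle, and $\gamma(k+1)$ is its midpoint. The process ends when the tip is $b$. The path $\gamma$ is the usual exploration path.

Each $U_k$ has a yellow left arc and a blue right arc. Along either arc, from the tip to $b$, the vertices get older, those of $\partial U$ being the oldest. The vertices interior to $U_k$ and to the daughters are unrevealed. The left ends of the successive tips form a yellow lattice path, the {\bf left chain}, and the right ends form the blue {\bf right chain}.

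\subsection{Full Discrete Construction}\label{disc}

Start from $D^\delta$ with blue boundary. The true boundary colors of each polygon that we meet will be either constant (monochromatic) or constant on two arcs (mixed). To use a mixed polygon, run the exploration between its two bichromatic boundary edges. To use a monochromatic one, choose two boundary edges and explore as if its arcs were yellow and blue. In either case at least one of the two chains has its true colors. We call it a {\bf true chain}.

Suppose that $V$ is blue; the yellow case is symmetric. An {\bf excursion} begins when the left chain steps from a vertex $w\in\partial V$ to an interior vertex $w'$. It ends when that chain next steps from an interior vertex $u$ to a vertex $v\in\partial V$. This last step cuts off a mixed daughter, bounded by a yellow path from $w'$ to $u$ and the blue arc of $\partial V$ from $w$ to $v$.

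The excursion is part of a true cluster boundary. That boundary continues through the edge $uv$, follows the exploration path of the daughter, and closes up through the edge $ww'$. If these two edges coincide, the loop closes at once and we regard the daughter as mixed and empty.

All other daughters are monochromatic, and all other crossed triangles have three blue vertices. Hence \emph{every loop in a monochromatic polygon either is generated by an excursion or lies in a daughter}. Every loop in a mixed polygon lies in a daughter. Sizes, well spread rules and admissible orders are defined as in Section~\ref{cont}.

\section{Main Results}\label{main}

Throughout, $(U^n,a^n,b^n)$ are marked polygons of mesh $\delta=\delta_n\to0$ that converge to a marked domain $(U,a,b)$ with $a\ne b$. The exploration path of $U^n$ is $\gamma^n$, and $\hat\gamma^n$ is the same path in disc coordinates. We often drop the index $n$. The following statement is proved in Appendix~\ref{appA}.
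\begin{itemize}
\item[(S)] The path $\hat\gamma^n$ converges in distribution to $SLE_6$ in $\DD$. Consequently $\gamma^n$ converges to $SLE_6$ in $U$ from $a$ to $b$.
\end{itemize}

\subsection{Preliminary Results}

The first two lemmas and their corollary do not depend on (S). Call a lattice path in $\overline{U^n}$ {\bf plain} if all its vertices off $\partial U^n$ have the same color.

\begin{lemma}\label{count}
Let $N_n(\eps)$ be the largest size of a family of plain paths of diameter at least $\eps$ in which each vertex belongs to at most six paths. For every $\eps>0$, $N_n(\eps)$ is bounded in probability.
\end{lemma}

An {\bf $(\eta,\eps)$-bottleneck} of a polygon is a crosscut of diameter at most $\eta$ both of whose sides have diameter at least $\eps$. We take its ends to be vertices; moving them there changes diameters by $O(\delta)$. Events $E_{n,\eta}$ are called {\bf likely} if $\lim_{\eta\to0}\liminf_n\mathbb P(E_{n,\eta})=1$.

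\begin{lemma}\label{neck}
For every $\eps>0$ the following is likely. For every $l$, each $(\eta,\eps)$-bottleneck of $U_l$ has an end off $\partial U_0$, and $\diam\gamma[k,l]\le\eps$, where $k$ is the step at which its younger end was discovered.
\end{lemma}

\begin{corollary}\label{noneck}
For every $\eps>0$, it is likely that no daughter has an $(\eta,\eps)$-bottleneck.
\end{corollary}

The next two lemmas use (S). The first is a well-known property, which we prove for completeness.

\begin{lemma}\label{double}
Almost surely, $SLE_6$ in $\DD$ visits no point of $\partial\DD$ twice.
\end{lemma}

Let $U^n$ and $U$ be of the same kind (blue, yellow or mixed), and let $\gamma$ be the $SLE_6$ path of $U$. For a daughter $V$ of $U$, let $z_V$ be the first point of $V$ in a fixed dense sequence. The {\bf counterpart} $V^n$ of $V$ is the daughter of $U^n$ that contains $z_V$.

\begin{lemma}\label{daughters}
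Suppose that the paths are coupled so that $\hat\gamma^n\to\hat\gamma$ in probability. Then the following hold in probability.
\begin{itemize}
\item[(i)] For each daughter $V$, we have $V^n\to V$, and $V^n$ is eventually of the same kind as $V$. If $V$ is mixed, the marks and the excursions also converge.
\item[(ii)] For each $\eps>0$, every daughter of $U^n$ of size at least $2\eps$ is eventually the counterpart of a daughter of size at least $\eps$.
\end{itemize}
\end{lemma}

\subsection{The Main Theorems}

\begin{theorem}\label{thm1}
Let $D$ be a Jordan domain and let $D^\delta\to D$ be polygons. Fix a well spread rule and an admissible order for the continuum construction.
\begin{itemize}
\item[(a)] The marks and the order of the discrete construction can be chosen so that, for every $k$, its first $k$ paths converge jointly in distribution to those of the continuum construction.
\item[(b)] Almost surely, the continuum construction uses every domain, and for each $\eps>0$ only finitely many domains have size at least $\eps$.
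\item[(c)] $L^\delta_D$ converges in distribution to $L_D$. In particular, $P_D$ does not depend on the rule or on the order.
\item[(d)] The number of steps needed to find all cluster boundaries of diameter greater than $\eps$ is bounded in probability as $\delta\to0$. This holds for the construction in (a), and for any discrete construction with a well spread rule and an admissible order.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
As $\delta\to0$, the collection of all cluster boundaries in the plane converges in distribution. Its limit $P$ is also the limit of $P_{B(0,R)}$ as $R\to\infty$. Moreover, $P$ and $P_{B(0,R)}$ can be coupled so that they have the same loops meeting $B(0,r)$ with probability at least $1-C(r/R)^\alpha$. In particular their restrictions to any bounded domain converge in total variation.
\end{theorem}

\begin{theorem}\label{thm3}
If $\Phi:D\to D'$ is a conformal map between Jordan domains, then the image of $P_D$ under $\Phi$ is $P_{D'}$.
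\end{theorem}

\section{Proofs}\label{proofs}

\pf{Proof of Lemma~\ref{count}}
Cover the polygons by finitely many balls $B(x,\eps/8)$. A path of the family that starts in such a ball leaves $B(x,3\eps/8)$. If $m$ of the paths have the same starting ball and the same color, no set of fewer than $m/6$ vertices meets them all. By Menger's theorem there are then at least $m/6$ disjoint simple plain paths of diameter at least $\eps/4$. So it suffices to bound the size of such a disjoint family.

By (D3), choose $\eta<\eps/100$ so that every crosscut of diameter at most $2\eta$ has a side of diameter less than $\eps/20$. By (P1), the number of paths that contain a stretch of interior vertices of diameter at least $\eta$ is bounded in probability.

Let $\pi$ be any other path of the family. Between two consecutive visits to the boundary, $\pi$ follows a boundary edge or a crosscut of diameter at most $2\eta$. No other path of the family meets the closure of the small side of such a crosscut, since it would be trapped there. These edges and the boundary arcs of these small sides join into a connected set $I_\pi\subset\partial U^n$ of diameter at least $\eps/8$. This set is a union of arcs with ends on $\pi$, and it meets no other path. If two arcs of a circle intersect, one contains an end of the other. Hence the sets $I_\pi$ are disjoint, and (D2) bounds their number. \qed

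\pf{Proof of Lemma~\ref{neck}}
Put $\kappa=\eps/10$. Cut $\gamma$ into {\bf pieces of scale $\kappa$}: let $\tau_0=0$, and let $\tau_{j+1}$ be the first step after $\tau_j$ at which $\gamma$ is at distance at least $\kappa$ from $\gamma(\tau_j)$, or the last step if there is none. Different pieces cross different triangles, and their left chains are plain. By Lemma~\ref{count}, the number of pieces is bounded in probability.

Give the label $j$ to the vertices discovered at steps in $(\tau_j,\tau_{j+1}]$. Cut each arc of $\partial U_0$ into boundedly many runs of diameter at most $\kappa$, labelled $-1,-2,\dots$ from $a$ to $b$. Each run, and each set of vertices with a common label $j\ge0$, has diameter at most $3\kappa$. Along either arc of $U_k$, the labels do not increase from the tip to $b$.

Fix an arc, say the left one, and labels $i<j$ with $j\ge0$. Let $\sigma$ be the first step in $(\tau_j,\tau_{j+1}]$ at which a crosscut $\chi$ of $U_\sigma$, of diameter at most $\eta$, joins an end of the tip to a left vertex $y$ of label $i$. Suppose that $\sigma$ exists. By (P1), with conditional probability at least $1-C(\eta/\kappa)^\alpha$, no monochromatic path of interior vertices of $U_\sigma$ crosses the annulus about $\gamma(\sigma)$ with radii $3\eta$ and $\kappa/3$. We claim that in this case
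\begin{equation}\label{erase}
\text{the left arc of }U_{\tau_{j+2}}\text{ has no label strictly between $i$ and $j$.}
\end{equation}

This is trivial if the exploration is over by step $\tau_{j+2}$. Otherwise, between steps $\sigma$ and $\tau_{j+2}$, the path goes from distance $2\eta$ to distance $\kappa/2$ from $\gamma(\sigma)$. Take such a crossing that stays outside $B(\gamma(\sigma),2\eta)$. Its triangles avoid $\chi$, so they lie on one side of $\chi$. Each of its two chains must contain a vertex of $\partial U_\sigma$. The blue one shows that the crossing lies on the side bordered by the right arc. So the yellow one, $v$, lies between $y$ and $b$, and its label is at most $i$. When $v$ becomes an end of the tip, all the left vertices before $v$ are gone. Those added afterwards, up to step $\tau_{j+2}$, have label $j$ or $j+1$. This proves \eqref{erase}.

When there are at most $M$ pieces, the number of choices of the arc, $i$ and $j$ is bounded in terms of $M$. So it is likely that \eqref{erase}, or its analogue on the right, holds for every choice for which $\sigma$ exists. Assume this, and let $\chi$ now be an $(\eta,\eps)$-bottleneck of $U_l$.

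For small $\eta$, (D3) prevents both ends of $\chi$ from lying on $\partial U_0$. Let the younger end be discovered at step $k$ and have label $j$, and let the other end have label $i\le j$. Then $\chi$ is a crosscut of $U_k$ that starts at the tip. So if $i<j$, the corresponding $\sigma$ exists. Put $m=\tau_{j+2}$.

If $l\le m$, then $\diam\gamma[k,l]\le6\kappa\le\eps$, as required. If $l>m$, then $\chi$ is a crosscut of $U_m$. By \eqref{erase}, the part of $\partial U_m$ between the ends of $\chi$ that does not contain $b$ carries only the labels $i$, $j$ and $j+1$. The side that it bounds has diameter at most $9\kappa+\eta+O(\delta)<\eps$. This side contains a side of $\chi$ in $U_l$, a contradiction. \qed

\pf{Proof of Corollary~\ref{noneck}}
Choose $\eta_1<\eps/10$ so that the event of Lemma~\ref{neck} for the pair $(\eta_1,\eps/3)$ has probability as close to one as we wish. Then take $\eta<\eta_1/10$ so small that the same is true for the pair $(\eta,\eta_1/3)$. Assume both events.

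Let the daughter $V$ be cut from $U_l$ by the edge $uv$, with $u$ on the tip. The rest of $\partial V$ is a path in $\partial U_l$ from $u$ to $v$, along which the vertices get older. Suppose that $\chi$ is an $(\eta,\eps)$-bottleneck of $V$, with ends $y$ and $y'$ in this order along that path. Let $A$ be the side of $\chi$ bordered by the path from $y$ to $y'$, and let $A'$ be the other side.

Since $\chi$ is also a bottleneck of $U_l$, the path from $u$ to $y$ has diameter at most $\eta_1/3+2\delta$. Follow $\chi$ from $y'$ to $y$, then this path back to $u$, and then the edge $uv$. This curve has diameter less than $\eta_1$. Together with the path from $y'$ to $v$ it bounds $A'$, so the latter path has diameter at least $\eps-\eta_1$.

Pushed slightly into $A'$, the curve becomes a crosscut of $U_l$ from $y'$ to $v$. One of its sides borders the path from $y'$ to $v$, and the other contains $A$. It is therefore an $(\eta_1,\eps/3)$-bottleneck with younger end $y'$. So the path from $y$ to $y'$, all of which was discovered no earlier than $y'$, has diameter at most $\eps/3+2\delta$. Hence $\diam A<\eps$, a contradiction. \qed

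\pf{Proof of Lemma~\ref{double}}
By conformal invariance and (S), we may consider the limit of the exploration paths in an equilateral lattice triangle. Suppose that it visits a boundary point $x$ twice. Then there is $\rho>0$ such that, for all small $r$ and large $n$, the exploration path makes three disjoint crossings of the annulus about $x$ with radii $r$ and $\rho$. It makes four if $x\ne a,b$. The chains of a crossing that lies between two others contain no boundary vertex.

If $x$ is a corner, $a$ or $b$, this gives a monochromatic arm at a fixed point, which (P1) excludes as $r\to0$. Otherwise take $\rho$ smaller than the distance from $x$ to the corners. The two middle crossings then supply three disjoint arms in a half-annulus, not all of one color. By (P2), summed over $O(1/r)$ centers, this has probability $O(r^{\alpha'})$ for fixed $\rho$. \qed

\pf{Proof of Lemma~\ref{daughters}}
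Given $p>0$, Corollary~\ref{noneck} provides numbers $\eta_m>0$ such that, for each $n$, with probability at least $1-p$ no daughter has an $(\eta_m,1/m)$-bottleneck for any $m$. Since $p$ is arbitrary, it suffices to prove (i) and (ii) along any deterministic sequence for which these bounds hold, $\hat\gamma^n\to\hat\gamma$, and $\hat\gamma$ is as in Lemma~\ref{double}. By (D1) we may work in the disc coordinates of $U^n$.

Let $V_n$ be any daughters whose diameters are bounded below. Choose three points of $\partial V_n$ at mutual distances at least $\frac12\diam V_n$. Let $\psi_n:\DD\to V_n$ be the conformal map that sends the cube roots of unity to them. (This is the three-point normalization from the Plateau problem.)

By (B1), each point of $\partial\DD$ is surrounded by a small circular arc whose image is a short crosscut of $V_n$. The far side has two of the three points on its boundary, so it is large. As there are no bottlenecks, the near side is small. Thus the $\psi_n$ are equicontinuous on $\overline\DD$. A subsequence converges uniformly to a map $\psi$ that is nonconstant, hence conformal.

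The image of $\psi$ misses $\hat\gamma$, and its boundary lies in $\hat\gamma\cup\partial\DD$. So it is a daughter $V$, and $V_n=V^n$ eventually along the subsequence. The counterpart of a given daughter $V$ contains a fixed ball about $z_V$, so this argument also shows that $V^n\to V$. Winding numbers about $z_V$ converge, so $V^n$ and $V$ are eventually on the same side of their paths. This finishes the proof if $U$ is mixed.

Now let $U$ be blue; the yellow case is symmetric. Take excursions of $\hat\gamma^n$ whose diameters are bounded below. Let $V_n$ be their daughters, and let $J_n$ be the arc $\partial V_n\cap\partial\DD$. Along a subsequence the excursions converge to a nonconstant part of $\hat\gamma$. Its ends are distinct by Lemma~\ref{double}. So $J_n$ converges to a nondegenerate arc $J$, and the previous paragraphs apply to $V_n$.

No interior point $x$ of $J$ lies on $\hat\gamma$. Otherwise the segment from $x$ to the nearest crossed triangle would be a crosscut of $V_n$ of vanishing length, with a large part of $J_n$ on each side. Hence the interior of $J$ is a gap. The limit $V$ of $V_n$ is the daughter that borders it, and the limit of the excursions is the excursion of $V$.

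Any subsequential limit of the arcs $\psi_n^{-1}(J_n)$ is an arc that $\psi$ maps onto $J$. Since $\psi$ is one-to-one over the interior of $J$ and is constant on no arc, the ends of this arc are the marks of $V$. So the marks converge. We have now proved (ii).

Finally, if $V$ borders a gap, then $V^n$ eventually has vertices on the left arc. Whenever $V^n$ has such a vertex, the part of its boundary off that arc cannot be small, because $V^n$ is not. So $V^n$ is the daughter of an excursion whose diameter is bounded below, and the preceding argument applies. Thus $V^n$ and $V$ are eventually of the same kind, and (i) follows. \qed

\pf{Proof of Theorem~\ref{thm1}}
(a) We couple the two constructions step by step. Suppose that the first $k-1$ paths converge in probability, in disc coordinates. Let $V$ be the domain used at step $k$. Apply Lemma~\ref{daughters}, conditionally, at the step that created $V$; for $k=1$ use the hypothesis instead. With probability tending to one, $V$ has an unused counterpart $V^\delta$ of the same kind, and $V^\delta\to V$ in probability.

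The discrete construction uses $V^\delta$, and proceeds arbitrarily if there is no such counterpart. If $V$ is mixed, the marks converge by the lemma. If not, we choose the edges nearest to the marks of $V$ in disc coordinates.

Given the first $k-1$ steps of both constructions, the interior of $V^\delta$ is unrevealed. Draw the two new paths from a coupling of their conditional laws that minimizes their expected distance in disc coordinates. Such couplings can be chosen measurably~\cite[Cor.~5.22]{Vi}. By (S), applied along subsequences on which the marked polygons converge almost surely, this distance tends to zero in probability.

(b) Discrete paths from different steps cross different triangles, and their true chains are plain in $D^\delta$. Therefore
\begin{equation}\label{few}
\text{at most $N_\delta(\theta/3)$ discrete paths have diameter at least $\theta/2$,}
\end{equation}
where $N_\delta$ is the quantity of Lemma~\ref{count} for $D^\delta$.

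Let $M_k$ be the number of monochromatic domains of diameter at least $\eps$ used in the first $k$ continuum steps. Their paths have diameter at least $\theta=\theta(\eps)$. By (a) and \eqref{few},
\[
\mathbb P(M_k>m)\le\limsup_{\delta\to0}\mathbb P\big(N_\delta(\theta/3)>m\big)
\]
for all $k$ and $m$. So only finitely many such domains are ever used. Each has finitely many daughters of size at least $\eps$, by (B5) and the continuity of its path. Every mixed domain is a daughter of a monochromatic one. Hence only finitely many steps use a domain of size at least $\eps$. Since the order is admissible, no domain waits forever, and (b) follows.

(c) Let $\mathcal G$ be the finite family of domains of size at least $\eps$. It contains the parent of each of its members. Choose $k$ so that, with probability close to one, all of $\mathcal G$ is used in the first $k$ steps. Let $\mathcal G^\delta$ be the family of counterparts. By Lemma~\ref{daughters}(ii), with probability close to one for small $\delta$, every daughter of size at least $2\eps$ of a member of $\mathcal G^\delta$ belongs to $\mathcal G^\delta$.

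Take a cluster boundary of diameter greater than $5\eps$. It lies in $D^\delta$. Whenever it lies in a member of $\mathcal G^\delta$, Section~\ref{disc} leaves two cases: it lies in a daughter, or it is generated by an excursion and the daughter of that excursion. In both cases the daughter has size at least $2\eps$, and so belongs to $\mathcal G^\delta$. As this family is finite, we end in the second case. Thus the cluster boundary is the loop of a mixed member of $\mathcal G^\delta$.

Likewise, each continuum loop of diameter greater than $5\eps$ is the loop of a mixed member of $\mathcal G$. Corresponding loops are close for small $\delta$, since their excursions and their paths are. Every smaller loop is within $6\eps$ of a trivial loop at a point of $\overline D$. With probability tending to one, each such trivial loop is within $\eps$ of a cluster boundary that surrounds a single vertex. So the distance between $L_D^\delta$ and $L_D$ is $O(\eps)$ with probability close to one.

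(d) For the construction in (a), this was just shown. Consider a discrete construction with its own rule and order. By \eqref{few}, the number of monochromatic polygons of diameter at least $\eps$ that it uses is bounded in probability. Each has at most $N_\delta(\eps/3)$ daughters of diameter at least $\eps$, since their boundaries contain plain paths. As the order is admissible, for every $\eps'>0$ the number of steps until all unused polygons have diameter less than $\eps'$ is bounded in probability.

A loop is found when the daughter of its excursion is used. It remains to check that the daughters of excursions of diameter at least $\eps/3$ are not small. By Lemma~\ref{daughters} and induction on the generation, the polygons of diameter at least $\eps$ converge in distribution along subsequences, together with their marks. The limiting marks are distinct because the rule is well spread. By the same lemma, the daughters of those excursions converge to nondegenerate domains. \qed

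\pf{Proof of Theorem~\ref{thm2}}
Let $R>4r$ and $D=B(0,R)$. Build $L_D^\delta$ and the whole-plane collection $L^\delta$ from the same coloring; the trivial loop at $\infty$ is added to $L^\delta$ to make it closed. By (P1), outside an event of probability $C(r/R)^\alpha$, no yellow path joins $B(0,2r)$ to the complement of $B(0,R/2)$. The two collections then have the same loops meeting $B(0,r)$.

All their other loops are within spherical distance $O(1/r)$ of $\infty$, and both collections contain such loops with probability tending to one. By Theorem~\ref{thm1}, the Prohorov distance between the law of $L^\delta$ and $P_{B(0,R)}$ is therefore at most $C/r+C(r/R)^\alpha+o(1)$. So the laws of $L^\delta$ are Cauchy, and their limit $P$ is the limit of $P_{B(0,R)}$.

Having the same loops meeting an open ball is a closed condition on a pair of collections. Hence any subsequential limit of the above coupling has the stated property. \qed

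\pf{Proof of Theorem~\ref{thm3}}
By Theorem~\ref{thm1}(b) every domain is used. So $L_D$ is the set of loops of the whole family tree of domains, whose law does not involve the order. By the conformal invariance of $SLE_6$, the map $\Phi$ takes this tree to the tree in $D'$ built with the transported rule. That rule is well spread, because $\Phi$ extends to a homeomorphism $\overline D\to\overline{D'}$. Now apply Theorem~\ref{thm1}(c) in $D'$. \qed

\appendix

\section{Convergence of the Percolation Exploration Path}\label{appA}

We first extend (P1) and (P3) to arbitrary polygons. In the next two lemmas, $V^n=f_n(\DD)$ are polygons of vanishing mesh that lie in a fixed bounded set and contain $B(f_n(0),\rho)$, for a fixed $\rho>0$.

\begin{lemma}\label{arm}
Fix $\theta>0$. Consider the probability that a monochromatic path of interior vertices joins, in disc coordinates, $B(w,s)$ to the complement of $B(w,\theta)$. It tends to zero as $n\to\infty$ and then $s\to0$, uniformly in $w\in\partial\DD$.
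\end{lemma}

\pf{Proof}
By (B1), such a path meets a deterministic crosscut whose length tends to zero with $s$. By (B2), its diameter is bounded below in terms of $\theta$ and $\rho$. Apply (P1). \qed

\begin{lemma}\label{cardy}
Let four boundary edges of $V^n$ converge to distinct points in disc coordinates. Color the four arcs between them alternately blue and yellow. Then the probability that a blue path joins the blue arcs converges to the value in (P3) for the limiting arcs of $\partial\DD$.
\end{lemma}

\pf{Proof}
We may assume that $f_n$ converges locally uniformly to a conformal map $f$. Exactly one of the two pairs of arcs is joined in its own color, and $F(\lambda)+F(1-\lambda)=1$. By symmetry it suffices to prove the lower bound for blue.

Let $I_1,I_3$ be the limiting blue arcs and $I_2,I_4$ the yellow ones. Shorten $I_1$ and $I_3$ by $\theta$ at both ends, obtaining $I_1'$ and $I_3'$. For $r<1$, apply (P3) to $Q=f(r\DD)$ with the arcs $f(rI_1')$ and $f(rI_3')$. For large $n$, the polygon $Q^\delta$ lies inside $V^n$.

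If $Q^\delta$ has a blue crossing, reveal the crossing $\pi$ closest to the side facing $I_2$. This reveals only $\pi$ and vertices between $\pi$ and that side. Prolong both ends of $\pi$ to $\partial V^n$, outside $Q^\delta$, by curves of diameter at most $2(1-r)$ in disc coordinates. We obtain a crosscut that separates the yellow arcs, and all interior vertices on the side of $I_4$ are unrevealed.

If the blue arcs are not joined, a yellow path joins the yellow arcs. Its last meeting with the crosscut is on one of the two prolongations. From there it reaches $I_4$, at distance at least $\theta/2$, through unrevealed vertices. By Lemma~\ref{arm}, the conditional probability of this tends to zero as $n\to\infty$ and then $r\to1$. So the lower limit of our probability is at least Cardy's value for $I_1',I_3'$. Let $\theta\to0$. \qed

\pf{Proof of (S)}
\emph{Step 1: a clock.} Let $m\ge1$, and let $\nu_m(k)$ be the number of pieces of scale $2^{-m}$ completed by step $k$. As in the proof of Lemma~\ref{neck}, the total number $\nu_m$ is bounded in probability. Choose $w_m\in(0,2^{-m})$ so that $\mathbb P(w_m\nu_m>2^{-m})\le2^{-m}$ for all $n$. Let $k(s)$ be the first step at which $\sum_mw_m\nu_m(k)\ge s$, or the last step if there is none.

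The $k(s)$ are stopping times, and the total duration in the variable $s$ is bounded in probability. Also
\[
\diam\gamma[k(s),k(s')]\le2^{1-m}+O(\delta)\qquad\text{if }0\le s'-s\le w_m .
\]
By (D1), the paths indexed by $s$ are tight in disc coordinates, with continuous limits.

\emph{Step 2: the Loewner equation.} Pass to half-plane coordinates in which the marks are $0$ and $\infty$. Fix $R$, and stop the path when it leaves $B(0,R)$. Let $g_k$ map $U_k$ onto $\HH$, with $g_k(z)=z+2c_k/z+\cdots$ at infinity. Put $W_k=g_k(\gamma(k))$. For $k\le l$, let $K_{k,l}=g_k(U_k\setminus U_l)$, a hull of capacity $2(c_l-c_k)$.

The polygon $U_k$ contains a fixed ball about the point with coordinate $20Ri$, and $g_k$ moves this point by at most $6R$. The hull $K_{k,l}$ is enclosed by the image of the triangles crossed between steps $k$ and $l$. So (B2) gives $K_{k,l}\subset B(W_k,r)$, where $r\to0$ uniformly as $\diam\gamma[k,l]+\delta\to0$. By (B4), $|W_l-W_k|\le4r$ and $c_l-c_k\le r^2$. For a single step, (B4) gives
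\begin{equation}\label{euler}
g_{k+1}(z)-g_k(z)=(2+o(1))\,\frac{c_{k+1}-c_k}{g_k(z)-W_k},
\end{equation}
uniformly as long as $|g_k(z)-W_k|$ is bounded below.

Thus the stopped path, $c$ and $W$, indexed by $s$, converge jointly along a subsequence to continuous processes $(\tilde\gamma,c,W)$. We take a coupling in which the convergence is almost sure. Summing \eqref{euler} shows that, for $|z|\ge20R$, $g_{k(s)}(z)$ converges to the solution of
\begin{equation}\label{loewner}
g_s(z)=z+\int_0^s\frac{2\,dc}{g(z)-W}.
\end{equation}

\emph{Step 3: the driving function.} Fix real numbers $x\ge20R$ and $y\ge2x$. Recolor yellow the boundary vertices between $x$ and $y$; this does not affect the stopped exploration. The conditional probability that the two blue arcs are joined is a martingale. At step $k$ it equals the corresponding crossing probability in $U_k$. By Lemma~\ref{cardy} and compactness, it differs from $F(X_k/Y_k)$ by $o(1)$ uniformly, where $X=g(x)-W$ and $Y=g(y)-W$.

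Therefore $F(X_s/Y_s)$ is a martingale in the filtration of the limit. Multiply it by $y^{1/3}$ and let $y\to\infty$. Since $X$ and $Y-y$ are bounded, we find that $X_s^{1/3}$ is a martingale.

It follows from \eqref{loewner} that $W=g(x)-X$ is a continuous semimartingale. Let $A$ be its finite variation part. By It\^o's formula, the vanishing of the drift of $X^{1/3}$ reads
\[
2\,dc-X\,dA-\tfrac13\,d\langle W\rangle=0 .
\]
Two different values of $x$ give values of $X$ that never coincide. Hence $dA=0$ and $\langle W\rangle=6c$. So $W=\sqrt6\,B_{c}$ for a Brownian motion $B$, possibly on an enlarged space.

\emph{Step 4: the curve.} We claim that, almost surely, $\tilde\gamma$ is constant on every interval $[s,s']$ on which $c$ is constant. On such an interval $W$ is constant too. Put $k=k(s)$ and $l=k(s')$.

Fix $\theta>0$ and consider the semicircle of radius $\theta$ about $W_k$. By \eqref{euler}, the maps $g_j\circ g_k^{-1}$, $k\le j\le l$, move its points by $o(1)$, while $W_j-W_k=o(1)$. So the semicircle is never hit, and $\diam K_{k,l}\to0$. By (B1), there is then a crosscut $\chi$ of vanishing diameter that separates the tip from $b$ in every $U_j$, $k\le j\le l$. The side containing $b$ contains a fixed ball.

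If $\tilde\gamma$ is not constant on $[s,s']$, then by (D1) $\diam\gamma[k,l]\ge6\eps$ for some small $\eps>0$ and all large $n$. We can then choose $j\le l$ such that $\diam\gamma[k,j]>\eps$ and $\gamma(j)$ is at distance at least $\eps$ from $\chi$. For any $\eta>0$ and all large $n$, $\chi$ is an $(\eta,\eps)$-bottleneck of $U_j$ whose ends are already present at step $k$. By Lemma~\ref{neck} this has probability zero, which proves the claim.

Hence $\tilde\gamma=\beta\circ c$ for a continuous curve $\beta$. By (B3), $g_s$ is the normalized map of the unbounded component of $\HH\setminus\tilde\gamma[0,s]$. By \eqref{loewner} and Step~3, it is also the $SLE_6$ map at time $c(s)$. So $\beta$ is an initial segment of an $SLE_6$ trace, and it ends on the circle $|z|=R$.

\emph{Step 5: the end of the path.} Fix a neighborhood of $b$ in disc coordinates and let $R$ be large. Since $SLE_6$ tends to $b$, the rest of the trace stays in this neighborhood with probability close to one.

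The same is true on the lattice. By Lemma~\ref{arm}, with probability close to one both chains touch $\partial U_0$ close to $b$ before the path is stopped, during its last approach to $b$. The triangles crossed in that approach join the two arcs and confine the rest of the path to the neighborhood. Letting $R\to\infty$ proves (S). \qed

\section{Sequences of Conformal Maps}\label{appB}

The following facts are classical. The constants $C$ are absolute.
\begin{itemize}
\item[(B1)] (Wolff's length--area lemma~\cite[\S2.2]{Po}.) Let $f$ be conformal on $\DD$ or $\HH$, with image in a ball of radius $L$. For every boundary point $w$ and every $s<1/2$, there is $s'\in[s,\sqrt s]$ such that the image of the arc $|z-w|=s'$ has length at most $CL/\sqrt{\log(1/s)}$.
\item[(B2)] (The estimates of Beurling and Koebe~\cite[Ch.~3]{La}.) If $f$ is conformal on $\DD$ and $f(\DD)\supset B(f(0),\rho)$, then $\diam f^{-1}(S)\le C(\diam S/\rho)^{1/2}$ for every connected $S\subset f(\DD)$. For Jordan domains this extends to curves in the closure.
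\item[(B3)] (Carath\'eodory and Rad\'o~\cite[Thms.~1.8 and~2.11]{Po}.) Kernel convergence of simply connected domains is equivalent to locally uniform convergence of their normalized conformal maps. If Jordan curves converge uniformly to a Jordan curve, the normalized maps onto their interiors converge uniformly on $\overline\DD$.
\item[(B4)] (\cite[\S3.4]{La}.) Let $K\subset B(w,r)$ be a hull in $\HH$, with $w$ real, and let $g_K(z)=z+\hcap(K)/z+\cdots$ be its normalized map. Then $\hcap K\le r^2$ and $|g_K(z)-z|\le3r$. For $|z-w|\ge2r$,
\[
\Big|g_K(z)-z-\frac{\hcap K}{z-w}\Big|\le\frac{Cr\hcap K}{|z-w|^2}.
\]
\item[(B5)] (\cite[Ch.~VI]{Wh} and~\cite[Thm.~2.1]{Po}.) Let $\gamma$ be a continuous curve in $\overline\DD$ that meets $\partial\DD$. For each $\eps>0$, only finitely many components of $\DD\setminus\gamma$ have diameter at least $\eps$. The conformal map from $\DD$ onto any component extends continuously to $\overline\DD$.
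\end{itemize}

\end{document}
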